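# A short proof of the Haddadan–Newman theorem on cyclic points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Haddadan and Newman proved that, for a θ-cyclic point of the subtour polytope, Christofides' factor 3/2 can be lowered to 3/2 − θ/10 on the edges of value 1, at no cost on the other edges. Their proof glues distributions of tours across 3-edge cuts. We give a short proof that resamples parts of a random spanning tree instead, so that only one bit has to be matched at each cut. The only outside results used are the descriptions of the matroid intersection and join polytopes. For θ < 1/2, the same argument improves the saving from θ/10 to θ/8.

## 1. Introduction

For a vertex set $S$, let $\delta(S)$ be the set of edges with exactly one end in $S$, and $E[S]$ the set with both ends in $S$. A *cut* is a set $\delta(S)$ with $\emptyset\ne S\subsetneq V$. A *tour* is a connected spanning multiset of edges with all degrees even, and $\mathrm{TSP}(K_n)$ is the convex hull of the incidence vectors of the tours of $K_n$.

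The *subtour polytope* consists of the vectors $x\in[0,1]^{E(K_n)}$ with $x(\delta(v))=2$ for every vertex $v$ and $x(K)\ge2$ for every cut $K$. Fix $0<\theta\le\frac12$. A point $x$ of this polytope is *θ-cyclic* if its entries lie in $\{0,\theta,1-\theta,1\}$, its support has maximum degree at most three, and every vertex meets a *1-edge*, that is, an edge with $x_e=1$. Cyclic points suffice to determine the integrality gap of the subtour relaxation [2].

**Theorem 1** (Haddadan and Newman [10]). *Let $x$ be θ-cyclic, and put*

$$
y_e=\begin{cases}\frac32-\frac{\theta}{10}&\text{if }x_e=1,\\[2pt] \frac32x_e&\text{otherwise.}\end{cases}
$$

*Then $y\in\mathrm{TSP}(K_n)$.*

### Previous work

Wolsey's analysis [17] of the Christofides–Serdyukov algorithm [3, 16] gives $\frac32x\in\mathrm{TSP}(K_n)$ for every point of the subtour polytope. The factor has since been lowered by a tiny constant in general [13, 9], and to $1.49776$ for half-integral points [12, 8, 14]. These results do not imply Theorem 1, which gives $1.45$ on the 1-edges when $\theta=\frac12$.

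The only proof of Theorem 1 that we know is the original one. It first treats points without certain tight 3-edge cuts, and then glues tours across those cuts. For this it needs:

- eight possible patterns of a tour at a vertex, and a linear system for their frequencies;
- a stronger induction hypothesis prescribing how often each edge is doubled;
- connected subgraphs in which a chosen vertex is a leaf with a prescribed probability;
- a partition of the 1-edges, obtained from Brooks' theorem and two further inductions over cuts.

### What is new

We prove Theorem 1 without the first three ingredients, and replace the fourth by one greedy colouring.

The idea is as follows. The main obstacle to saving on a 1-edge $e$ is a cut $\{e,f,f'\}$ with $x_f+x_{f'}=1$. This cut is harmless if the spanning tree contains exactly one of $f$ and $f'$. Matroid intersection can enforce this for disjoint pairs $\{f,f'\}$, but the pairs of nested cuts may overlap. However, if $f$ also leaves the next larger set $U$, then $f'$ lies inside $U$, and the tree inside $U$ can be resampled freely. We resample it so that it contains $f'$ exactly when $f$ is absent. Parity is corrected afterwards, for all these cuts at once.

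This imposes fewer constraints on the colouring, and one more paragraph gives a stronger bound.

**Theorem 2.** *If no cut of the support of $x$ consists of exactly three 1-edges, then Theorem 1 holds with $\theta/8$ in place of $\theta/10$. In particular, this is so whenever $\theta<\frac12$.*

From [10] we keep the plan of saving on one random colour class of 1-edges, the form of the colouring constraints, and the parity-correction vector. The use of rainbow trees is due to Boyd and Sebő [1]. Sampling trees separately inside tight sets is standard [12, 8]. Related ideas are the rearrangement of tree distributions in [6] and the top-down construction of tours in [11].

## 2. Preliminaries

All distributions have finite support. The *mean* of a random multiset of edges is its expected incidence vector. We use two classical theorems about a multigraph $G=(V,E)$.

**Fact A** (Edmonds [4]; see [15, Chapter 41]). *Let $w\ge0$ satisfy $w(E)=|V|-1$ and $w(E[S])\le|S|-1$ for all nonempty $S\subseteq V$. Let $P_1,\dots,P_m$ be disjoint edge sets with $w(P_i)=1$. Then there is a random spanning tree with mean $w$ that always contains exactly one edge of each $P_i$.*

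Indeed, by the matroid intersection polytope theorem, $w$ is the mean of a random forest with at most one edge in each $P_i$. The equalities force the rest.

**Fact B** (Edmonds and Johnson [5]; see [15, Chapter 29]). *Let $T\subseteq E$ and $z\in[0,1]^E$. Suppose that*

$$
z(K)+\sum_{a\in A}(1-2z_a)\ge1 \tag{1}
$$

*for every cut $K$ and every $A\subseteq K$ with $|A|+|T\cap K|$ odd. Then there is a random $J\subseteq E$ with mean $z$ such that all degrees in the multiset $T+J$ are even.*

An *instance* is a multigraph $G$ with edge values $x$ such that $x(K)\ge2$ for every cut $K$, and the values at each vertex are $(1,1)$ or $(1,\theta,1-\theta)$. A loop counts twice. The support of a θ-cyclic point is an instance.

Call an edge *fractional* if $x_e<1$, and *heavy* if $x_e\ge1-\theta$. Every vertex meets zero or two fractional edges, so every cut contains an even number of them. If $\theta<\frac12$, every vertex meets two heavy edges, so every cut contains an even number of these too. If $\theta=\frac12$, all edges are heavy. Consequently:

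- **(C1)** Every cut has at least two edges, and a 2-edge cut consists of 1-edges.
- **(C2)** A 3-edge cut has values $(1,\theta,1-\theta)$ or $(1,1,1)$. The latter requires $\theta=\frac12$.
- **(C3)** No cut contains exactly one heavy edge.

## 3. Removing 2-edge cuts

Define $y$ on an instance as in Theorem 1. Call a random tour *good* if it has mean $y$ and always uses each 1-edge once or twice. In Section 4 we prove the following.

**Proposition 3.** *Let $e_0$ be a 1-edge of an instance with no 2-edge cut. There is a good random tour that always remains connected when the copies of $e_0$ are deleted.*

*Proof of Theorem 1.* We show by induction on $|V|$ that every instance has a good random tour. By Proposition 3, we may assume that there is a 2-edge cut. Choose an inclusion-minimal $U$ with $|\delta(U)|=2$, say $\delta(U)=\{aa',bb'\}$ with $a,b\in U$. Put

$$
G_1=G[U]+ab,\qquad G_2=G[V\setminus U]+a'b',
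$$

where the two new edges have value 1 and may be loops.

Every cut of $G_1$ has a side $S$ not containing $b$, and by (C1) it has the same edge values as $\delta_G(S)$. The same holds for $G_2$ with $b'$. So both are instances, and $G_1$ has no 2-edge cut by the minimality of $U$.

Take a good random tour $F_1$ of $G_1$ from Proposition 3 with $e_0=ab$, and a good random tour $F_2$ of $G_2$ by induction. The multiplicities of the two new edges lie in $\{1,2\}$ and have the same mean. We can therefore couple $F_1$ and $F_2$ so that these multiplicities always agree.

Replace each pair of copies of $ab$ and $a'b'$ by $aa'$ and $bb'$. Degrees do not change, and the result is connected because $F_1$ connects $U$ without $ab$. It is a good random tour of $G$. ∎

## 4. Proof of Proposition 3

If $G$ has one vertex, then $e_0$ is a loop and is the only edge. Use it twice with probability $y_{e_0}-1$, and once otherwise. From now on $|V|\ge2$, so $G$ is cubic and 3-edge-connected.

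### 4.1 The 3-edge cuts

Let $r$ be an end of $e_0$, write $d(S)=|\delta(S)|$, and put

$$
\mathcal L=\{S\subseteq V-r:\ d(S)=3\}.
$$

This family contains $V-r$ and all its singletons.

The family is laminar. Otherwise, take $S,S'\in\mathcal L$ with $S\cap S'$, $S\setminus S'$ and $S'\setminus S$ all nonempty. The standard cut inequalities

$$
d(S\cap S')+d(S\cup S')\le6,\qquad d(S\setminus S')+d(S'\setminus S)\le6
$$

force $d(S\cap S')=d(S\setminus S')=3$. Then $\delta(S)=\delta(S\cap S')\,\triangle\,\delta(S\setminus S')$ has even size, a contradiction.

Hence each non-singleton $U\in\mathcal L$ is partitioned by its *children*, the maximal members of $\mathcal L$ properly contained in it. Moreover,

$$
|\delta(S)\cap\delta(S')|\le1\qquad\text{for distinct }S,S'\in\mathcal L, \tag{2}
$$

because $\delta(S)\,\triangle\,\delta(S')=\delta(S\triangle S')$ has at least three edges.

By (C2), each $S\in\mathcal L$ is of one of two types:

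- $S$ is *solid* if $\delta(S)$ consists of three 1-edges.
- $S$ is *tight* if $\delta(S)$ consists of a 1-edge $e_S$ and a pair $P_S$ of fractional edges. In this case $x(P_S)=1$.

A tight child $S$ of $U$ is *outer* if $P_S$ meets $\delta(U)$. All other tight sets, including $V-r$, are *inner*. If $U$ has an outer child, then $U$ is tight, and by (2) it has exactly two outer children, one for each edge of $P_U$.

Two children of the same set are *rivals* if both are outer, or if both are inner and a fractional edge joins them. An outer set has one rival, and an inner set has at most two.

### 4.2 A greedy colouring

When the 1-edges are coloured, we give each tight set $S$ the colour of $e_S$.

**Lemma 4.** *The 1-edges can be coloured with five colours so that:*

*(a) the three edges leaving a solid set have different colours;*

*(b) rivals $S,S'$ with $e_S\ne e_{S'}$ have different colours;*

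*(c) rivals $S,S'$ with $e_S=e_{S'}$ have the colour of their parent.*

By (2), the rivals in (c) must be outer, so their parent is tight and does have a colour.

*Proof.* Colour $e_0$ arbitrarily, and process the non-singleton sets $U\in\mathcal L$ in order of decreasing size. When we reach $U$, the 1-edges in $\delta(U)$ have distinct colours and those in $E[U]$ are uncoloured. We colour the 1-edges joining two children of $U$, one at a time, so that (a)–(c) hold for the children. Any requirement between two edges of $\delta(U)$ is already met.

Let $e$ join two children. Each of them requires $e$ to differ from at most two edges: the other edges of its cut if it is solid, or the 1-edges of its rivals if it is tight. So one of the five colours is available. If $e$ joins the two outer children, then (a) and (b) impose nothing on $e$ at this step, and we give it the colour of $U$. ∎

### 4.3 The tree

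Fix a colour class $M$, and call a tight set $S$ *marked* if $e_S\in M$.

**Lemma 5.** *There is a random spanning tree $B$ with mean $x-\chi^{\{e_0\}}$ such that $|B\cap P_S|=1$ always holds for every marked $S$.*

*Proof.* Call a tight set $S$ *settled* if $|B\cap P_S|=1$ with probability one.

**Inner sets.** The pairs of the marked inner sets are disjoint. To see this, note that an edge in the pair of an inner child of $U$ joins two children of $U$, so it determines $U$ as the smallest member of $\mathcal L$ containing both its ends. The edges of $P_{V-r}$ meet $r$ and are not of this kind. Thus two inner sets whose pairs meet are rivals, and by (2) and (b) they have different colours.

The degree equations give $x(E[S])=|S|-\frac12x(\delta(S))$ for every $S\subseteq V$. So Fact A applies to $x-\chi^{\{e_0\}}$ and these pairs. It gives a random tree $B$ with the required mean that settles all marked inner sets.

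**Outer sets.** Process the sets $U$ that have a marked outer child $S$, in order of decreasing size. By (2), $P_S=\{f,f'\}$ with $f\in\delta(U)$ and $f'\in E[U]$.

Since $U$ is tight, the forest $B\cap E[U]$ has expected size $x(E[U])=|U|-1$. It is therefore always a spanning tree of $G[U]$, and replacing it by any other spanning tree of $G[U]$ leaves a spanning tree of $G$. Let $\mu$ be its distribution. Keep $B\setminus E[U]$, and redraw $B\cap E[U]$ from $\mu$,

- conditioned on avoiding $f'$, if $f\in B$;
- conditioned on containing $f'$, if $f\notin B$.

This settles $S$. Since $\Pr[f\in B]=x_f=1-x_{f'}$, the redrawn part again has distribution $\mu$. So the mean of $B$ is unchanged, and a settled set $R$ stays settled unless $P_R$ has exactly one edge in $E[U]$.

In that case $R\subsetneq U$ by laminarity, and the other edge of $P_R$ leaves $U$. Hence $R$ is outer and its parent is contained in $U$, so $R$ is not among the sets treated earlier.

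It remains to consider the case in which the other outer child $S'$ of $U$ is also marked. By (b) and (c), we have $e_S=e_{S'}$, and $U$ is marked. So $U$ has already been settled. Write $P_U=\{f,g\}$ and $P_{S'}=\{g,g'\}$, where $f'\ne g'$ by (2). The set $Q=U\setminus(S\cup S')$ satisfies

$$
\delta(Q)=\delta(U)\,\triangle\,\delta(S)\,\triangle\,\delta(S')=\{e_U,f',g'\}.
$$

Thus $Q$ is a marked inner child of $U$, and it too is settled. Therefore

$$
|B\cap P_{S'}|=|B\cap P_U|+|B\cap P_Q|-|B\cap P_S|=1,
$$

and $S'$ is settled automatically. ∎

### 4.4 Parity correction

Let $T=B+e_0$. It has mean $x$, so it always contains every 1-edge. Put

$$
z=\tfrac12\left(x-\theta\chi^M\right).
$$

Then $\frac\theta2\le z_e\le\frac12$ for every edge, and $z_e\ge\frac{1-\theta}2$ for every heavy edge.

We check (1) for each outcome of $T$. The terms $1-2z_a$ are nonnegative, so we only need to consider cuts $K$ with $z(K)<1$.

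Such a cut meets $M$, because $x(K)\ge2$. By (C3), it contains at least two heavy edges. If $|K|\ge4$, then

$$
z(K)\ge2\cdot\tfrac{1-\theta}2+2\cdot\tfrac\theta2=1.
$$

So $K=\delta(S)$ for some $S\in\mathcal L$. If $S$ were solid, (a) would give $z(K)\ge\frac{3-\theta}2>1$. Hence $S$ is tight and marked.

By Lemma 5, $|T\cap K|=2$, so the set $A$ in (1) is nonempty. Here $z(K)=1-\frac\theta2$, and $1-2z_a\ge\theta$ for every $a\in K$. This proves (1).

For each outcome of $T$, choose $J$ by Fact B. Then $T+J$ is a random tour with mean $\frac32x-\frac\theta2\chi^M$. It uses each 1-edge once or twice, and it contains the spanning tree $B$, which avoids $e_0$.

Finally, choose $M$ uniformly among the five colour classes. The mean becomes $y$. This proves Proposition 3, and with it Theorem 1. ∎

## 5. Four colours: proof of Theorem 2

The absence of cuts with values $(1,1,1)$ passes to $G_1$ and $G_2$ in Section 3. It therefore suffices to prove Lemma 4 with four colours when there are no solid sets. Choosing $M$ among four classes then saves $\theta/8$.

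At the step for $U$, let $\Gamma$ be the graph whose vertices are the edges $e_S$ of the children $S$ of $U$. Two distinct vertices are adjacent if they belong to rivals. We claim that every nonempty set $X$ of vertices of $\Gamma$ has a member with at most three neighbours in $X$.

Suppose not. Then each $e\in X$ joins two children, and each of these has two rivals whose 1-edges lie in $X$. A child with two rivals is inner, and its two fractional edges lead to those rivals. So no edge of $G$ leaves the union of the children $S$ with $e_S\in X$. This union is nonempty and avoids $r$, which contradicts connectivity.

By the claim, $\Gamma$ can be coloured greedily with four colours. Permute the colours so that $e_U$ has its prescribed colour. A 1-edge joining the two outer children is isolated in $\Gamma$, so it can be given the colour of $U$. This proves the first assertion of Theorem 2, and the second follows from (C2). ∎

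## 6. Remarks

**Running time.** For rational θ, the convex combination can be computed in polynomial time. The family $\mathcal L$ is found by testing triples of edges, and Facts A and B have polynomial-time versions [7]. After each resampling or coupling, use Carathéodory's theorem to shrink the support to at most $|E|+1$ affinely independent members. This preserves the mean and every property that holds with probability one, which is all that the proof uses.

**The role of condition (c).** The last display in the proof of Lemma 5 reflects a real constraint. Take $K_4$ with 1-edges $vq$ and $w_1w_2$, and a random subgraph with mean $x$ that is connected on $\{q,w_1,w_2\}$. It always contains exactly one of $qw_1$ and $qw_2$. If $w_1$ and $w_2$ always have degree two, then so does $v$. The construction of subgraphs in which $v$ is a leaf, in Section 4 of the arXiv version of [10], tacitly assumes that the two fractional neighbours of $v$ have distinct 1-edges. Condition (c) covers the case in which they do not.
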